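\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{result*}{Main results}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ta}{t_{\mathrm a}}
\newcommand{\tb}{t_{\mathrm b}}
\newcommand{\Ta}{T^{\mathrm a}}
\newcommand{\step}[1]{\par\smallskip\emph{\underline{#1}}\,: }

\begin{document}

\title{Rate-independent limit and breathing phase interfaces\\ in a mean-field model with spinodal region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an ensemble of non-identical bistable particles with prescribed mean converges to a rate-independent hysteresis model as the relaxation time $\tau$ vanishes. The result covers general double-well potentials and arbitrarily weak inhomogeneities. It holds uniformly for all times and jointly with the continuum limit. The error is of order $\tau^{2/3}$ for non-degenerate smooth potentials and $\tau\ln(1/\tau)$ for the trilinear law, and both rates are optimal. We also derive closed equations for the next order. In the trilinear case with weak inhomogeneities we show that the interface breathes with an explicit period and profile.
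\end{abstract}

\noindent Keywords: \emph{vanishing viscosity limit, rate-independent hysteresis, bistable particles, delayed bifurcation}

\noindent MSC (2010): 34C55, 34E15, 74C05, 74N30

{\scriptsize\tableofcontents}

\section{Introduction}

A classical explanation of plasticity and of hysteresis in phase transforming solids is that slow loading triggers a long sequence of small viscous snap-through events \cite{PT05}. Mielke and Truskinovsky \cite{MT12} turned this picture into a theorem for a chain of bistable elements with quenched disorder. Their elements have a biquadratic energy, so the two wells meet in a single point.

A differentiable double-well potential has instead a spinodal interval on which it is concave. Particles need time to cross this interval, and they react on the mean-field with a delay. Herrmann and Niethammer \cite{HN22} found that this destabilizes moving phase interfaces when the disorder is weak. They left two problems open: to justify the rate-independent limit in spite of the instability, and to find a next order model for the oscillating interface. We solve the first problem for general potentials. For the second one we derive the next order equations, and we compute the oscillations for the constitutive law of \cite{HN22}.

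\subsection{Particle model}

The state $x(t,p)\in\mathbb R$ of the particle $p\in[0,1]$ evolves for $t\ge0$ according to
\begin{equation}\label{model}
\tau\,\partial_t x=\si(t)+\theta(p)-h(x),\qquad \int_0^1x(t,p)\dd p=\ell(t),
\end{equation}
where $0<\tau\le\frac12$ and $h=H'$. The loading $\ell$ is given, and it determines the multiplier by
\begin{equation}\label{mult}
\si=\bar\si+\tau\dot\ell,\qquad \bar\si(t):=\int_0^1\big(h(x(t,p))-\theta(p)\big)\dd p .
\end{equation}
We fix an arbitrary number $R\geq1$ and make the following assumptions.
\begin{enumerate}
\item[(A1)] The function $h$ is locally Lipschitz with $h(\pm\infty)=\pm\infty$. There are $x_-<x_+$ such that $h'<0$ a.e.\ in $(x_-,x_+)$ and $h'>0$ a.e.\ in the two \emph{phases} $(-\infty,x_-]$ and $[x_+,\infty)$.
\item[(A2)] The functions $\theta$ and $x(0,\cdot)$ are measurable, $\ell$ is Lipschitz, and $|\theta|,|x(0,\cdot)|,|\ell|,|\dot\ell|\le R$.
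\item[(A3)] A probability density $\rho\le R$ with support in $[-R,R]$ is given as the reference distribution of $\theta$.
\end{enumerate}
The deviation from the reference distribution is measured by
\[
\nu:=\sup_{s\in\mathbb R}\Big|\,|\{p:\theta(p)\le s\}|-\int_{-\infty}^s\rho\,\Big| .
\]
The choice $\theta(p)=\delta(p-\frac12)$ of \cite{HN22} corresponds to a uniform density and $\nu=0$. Step functions describe the $N$-particle systems of \cite{MT12}. If their $N$ values are independent samples from $\rho$, then $\mathbb P(\nu>\eta)\le2\exp(-2N\eta^2)$ by \cite{Mas90}, so $\nu$ is of order $N^{-1/2}$.

Two classes of nonlinearities are of special interest. We say that $h$ is of \emph{fold type} if $h\in C^2$, $h'$ vanishes only at $x_\pm$, and $h''(x_\pm)\ne0$. The cubic $x^3-x$ is an example. We say that $h$ is of \emph{corner type} if $|h'|$ is bounded away from zero. This class contains the trilinear law of \cite{HN22},
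\begin{equation}\label{tri}
h(x)=x-S(x),\qquad S(x)=\max\{-1,\min\{1,x/\ka\}\},\qquad 0<\ka<1 .
\end{equation}

The closest earlier results are those of \cite{MT12} and \cite{HN22}. The convergence theorem in \cite{MT12} is variational and concerns the discontinuous law obtained from \eqref{tri} for $\ka=0$. The paper \cite{HN22} treats $\ka>0$, identifies the limit formally, and proves that traveling waves are linearly unstable for $\delta<2$ and small $\tau$. For identical particles with thermal noise, a rate-independent limit is established in \cite{HNV14} in a regime governed by Kramers' law. The abstract theory of singularly perturbed gradient flows in \cite{ARS26} requires compact energy sublevels and a null set of critical values, and both conditions fail for the continuum version of \eqref{model}.

We use two known ideas. The maximum principle in \S\ref{s:env} adapts the invariant regions for viscous diffusion and quasistatic viscoelasticity, see \cite{NCP91,BS15,PP23}. The scale $\tau^{2/3}$ and the Riccati equation in \S\ref{s:fold} are classical for a single particle that is driven through a fold by a given force \cite{Hab79,JGRM90}.

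\subsection{Hysteretic dynamics for $\tau=0$}

We denote the critical values of $h$ by $h_*:=h(x_+)<h^*:=h(x_-)$, and the inverses of its increasing branches by
\[
X_-:(-\infty,h^*]\to(-\infty,x_-],\qquad X_+:[h_*,\infty)\to[x_+,\infty).
\]
They are locally absolutely continuous because $h'>0$ a.e.\ in the phases. For $r\in[h_*,h^*]$ we set
\[
Y_r(z):=\begin{cases}X_-(r+z)&\text{for }z<0,\\ X_+(r+z)&\text{for }z\ge0,\end{cases}
\qquad
\Lambda(r,w):=\int Y_r(w+\vartheta)\,\rho(\vartheta)\dd\vartheta .
\]
Then $Y_r(w+\theta)$ is an equilibrium with multiplier $r+w$. It has a single interface at $\theta=-w$, and $r$ is the force acting there. The limit model reads
\begin{equation}\label{limit}
\Lambda(r,w)=\ell,\qquad r\in[h_*,h^*],\qquad \dot w>0\Rightarrow r=h^*,\qquad \dot w<0\Rightarrow r=h_* ,
\end{equation}
and it predicts the multiplier, the state and the interface position to be
\[
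\si_0:=r+w,\qquad y(t,p):=Y_{r(t)}\big(w(t)+\theta(p)\big),\qquad \xi:=\int_{-\infty}^{-w}\rho .
\]
For \eqref{tri} and affine $\theta$ we have $\ell=\si_0+1-2\xi$, and $r=\si_0+\delta(\xi-\frac12)$ as long as $0<\xi<1$. This is the model proposed in \cite{HN22}, with the thresholds oriented as in the traveling waves of that paper.

The initial value problem for \eqref{limit} is well-posed. On bounded sets, $\Lambda$ is continuous and increases in each variable with slope at least $1/L$, where $L$ is a local Lipschitz constant of $h$. It is also Lipschitz in $w$, since $Y_r$ is monotone and $\rho$ is bounded. Hence
\[
\Lambda(h^*,w_-(t))=\ell(t)=\Lambda(h_*,w_+(t))
\]
defines bounded Lipschitz functions $w_-<w_+$. Now \eqref{limit} says that $w$ stays in $[w_-,w_+]$, increases only when $w=w_-$, and decreases only when $w=w_+$. Such a sweeping process has a unique solution for each admissible initial value, with the Lipschitz constant of $w_\pm$, see \cite{Mor77}. Consequently $r$, $\si_0$ and $\xi$ are Lipschitz as well.

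\subsection{Main results and the underlying mechanism}

We abbreviate
\begin{equation}\label{rates}
\eps_\tau:=\begin{cases}\tau\ln(1/\tau)&\text{if $h$ is of corner type},\\ \tau^{2/3}&\text{if $h$ is of fold type},\\ \tau^{1/2}&\text{otherwise}.\end{cases}
\end{equation}

\begin{result*}
Assume (A1)--(A3) and let the initial state be a single-interface equilibrium.
\begin{enumerate}
\item The particle system follows the limit model for all times, with
\[
\sup_{t\ge0}\Big(|\si(t)-\si_0(t)|+\|x(t)-y(t)\|_{L^1}\Big)\le C\,(\eps_\tau+\nu).
\]
No relation between $\tau$ and $\nu$ is required (Theorem \ref{T:conv}).
\item For $\nu=0$ and $h$ trilinear or of fold type, the rescaled error along a moving interface solves a closed equation with memory in the limit, and the rate $\eps_\tau$ is attained (Theorem \ref{T:corr} and Corollary \ref{C:sharp}).
\item For \eqref{tri}, $\theta=\delta(p-\frac12)$ with $\delta<2$, and a $C^1$ loading with $\dot\ell>0$, an interface that starts from rest breathes over macroscopic times. The error $\si-\si_0$ is asymptotically a sawtooth with period
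\[
\Big(1+\frac2\delta\Big)\,\frac{\ka}{1-\ka}\,\tau\ln(1/\tau),
\]
whatever the loading rate is (Theorem \ref{T:saw}).
\end{enumerate}
\end{result*}

By the third result the time derivative of $\si$ need not converge strongly, and the solution need not resemble a traveling wave. Our convergence proof uses neither property. We enclose the state between a loading and an unloading equilibrium. The upper one can reach a new record height only when the whole ensemble is almost at rest, and we show that the interface is thin at every such moment. Between records the two envelopes confine the interface. The errors therefore do not accumulate, however irregular the motion is in between.

We prove the first result in \S\ref{s:conv}, where we also treat the dissipation and arbitrary initial data. The other two results are proved in \S\ref{s:next}.

\section{Convergence to the rate-independent model}\label{s:conv}

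In this section, constants $C$ and $c$ are positive and depend on $h$ and $R$ only. The problem keeps its form if $x,\theta,\si,\ell$ change sign and $h$ is replaced by $-h(-\,\cdot)$. Every one-sided statement thus has a mirror image, which we use without separate proof.

\begin{theorem}\label{T:conv}
Assume (A1)--(A3), let $(r,w)$ solve \eqref{limit}, and let $\eps\ge\eps_\tau+\nu$. Suppose that
\begin{equation}\label{ini}
Y_{r(0)}\big(w(0)+\theta-\eps\big)\le x(0,\cdot)\le Y_{r(0)}\big(w(0)+\theta+\eps\big).
\end{equation}
Then the solution to \eqref{model} satisfies
\[
|\bar\si(t)-\si_0(t)|+\|x(t)-y(t)\|_{L^1}\le C\eps\qquad\text{for all }t\ge0 .
\]
Moreover, if $|w(t)+\theta(p)|\ge C\eps$, then $x(t,p)$ and $y(t,p)$ lie in the same phase and
\[
|h(x(t,p))-h(y(t,p))|\le C\eps .
\]
\end{theorem}

\paragraph{Remarks}
\begin{enumerate}
\item The estimate holds for $\si$ too, since $|\si-\bar\si|\le R\tau$. The last assertion shows that the spinodal mass is $O(\eps)$ and that the mass of the negative phase is $\xi+O(\eps)$.
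\item Every equilibrium $Y_{r'}(w'+\theta)$ of an $N$-particle system satisfies \eqref{ini} with $r(0)=r'$ and $\eps=\eps_\tau+C\nu$. Indeed, $\Lambda(r',w(0))=\ell(0)$ gives $|w(0)-w'|\le C\nu$ by \eqref{distr} below.
\end{enumerate}

\subsection{A priori bounds and the delay of a single particle}

Problem \eqref{model}+\eqref{mult} is a locally Lipschitz ODE in the space of bounded measurable functions. Let $z_\pm$ solve $\tau\dot z_\pm=\si\pm R-h(z_\pm)$ with $z_\pm(0)=\pm R$. Comparison gives $z_-\le x\le z_+$ and hence $z_-\le\ell\le z_+$. Therefore
\[
\tau(\dot z_+-\dot z_-)=2R-h(z_+)+h(z_-)
\]
is negative whenever $z_+-z_-$ is large. Solutions are thus global with $|x|+|\si|\le C$. From now on $h$ and $X_\pm$ are only evaluated on fixed compact sets, and $L$ is the corresponding Lipschitz constant of $h$.

If $F$ is nondecreasing with $|F|\le C$, and $\eta\ge0$, then integration by parts and (A3) yield
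\begin{equation}\label{distr}
\Big|\int_0^1F(\theta)\dd p-\int F\rho\,\Big|\le C\nu,\qquad
\int_0^1\big(F(\theta+\eta)-F(\theta)\big)\dd p\le C(\eta+\nu).
\end{equation}
In particular, the particles with $\theta$ in an interval of length $\eta$ have mass at most $C(\eta+\nu)$.

In proving Theorem \ref{T:conv} we may enlarge $\eps$ by a fixed factor. We may also assume that $\eps$ is small, since otherwise the a priori bounds suffice. In this way we achieve $\tau\le\eps$ and
\begin{equation}\label{delay}
\tau\int_Z\frac{\dd z}{|k-h(z)|}<\eps\qquad\text{for every $k$ and every interval $Z$ on which }|k-h|\ge\eps .
\end{equation}
To see this, split $Z$ into at most three intervals on which $h$ is monotone. On each of them we have $|k-h(z)|\ge\eps+|h(z)-h(z_0)|$ for one endpoint $z_0$. The last term is at least $c|z-z_0|$ for corner type and at least $c|z-z_0|^2$ for fold type. In the three cases of \eqref{rates} the integral is therefore bounded by $C\ln(1+C/\eps)$, $C\eps^{-1/2}$ and $C\eps^{-1}$, respectively.

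\begin{lemma}\label{L:one}
Suppose that $\tau\dot z\ge k-h(z)$ a.e.\ on $[t_0,t]$, with $k$ constant.
\begin{enumerate}
\item[(a)] The function $z$ cannot pass downwards through a point at which $h<k$.
\item[(b)] If $t-t_0\ge\eps$, then $z(t)\ge U(k-\eps)$, where $U(s):=Y_{h^*}(s-h^*)$.
\item[(c)] If $z$ stays in one phase, and $t-t_0\ge\eps$ or $h(z(t_0))\ge k-\eps$, then $h(z(t))\ge k-\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is clear. If $h(z)\le k-\eps$ throughout $[t_0,t]$, then $z$ increases and \eqref{delay} gives $t-t_0<\eps$. So $t-t_0\ge\eps$ implies $h(z)>k-\eps$ at some time. At that time $z>U(k-\eps)$, because $h\le k-\eps$ to the left of this point. Now (b) and (c) follow from (a).
\end{proof}

\subsection{Envelopes and record times}\label{s:env}

Using the monotone functions $\overline h(x):=\max_{z\le x}h(z)$ and $\underline h(x):=\min_{z\ge x}h(z)$, we define
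\[
A(t):=\sup_p\big(\overline h(x(t,p))-\theta(p)\big)-h^*,\qquad
B(t):=\inf_p\big(\underline h(x(t,p))-\theta(p)\big)-h_* .
\]
Both functions are continuous. Since $\overline h(x)\le s$ is equivalent to $x\le U(s)$, we have
\begin{equation}\label{env}
x\le U(h^*+A+\theta)=Y_{h^*}(A+\theta),\qquad \bar\si\le h^*+A .
\end{equation}
From this bound, its integral over $p$, and the mirror images we obtain
\begin{equation}\label{envcons}
A+\theta<0\Rightarrow x<x_-,\quad\; B+\theta>0\Rightarrow x>x_+,\quad\;
A\ge w_--C\nu,\quad\; B\le w_++C\nu .
\end{equation}
By considering $z<0$ and $z\ge0$ separately we also find
\begin{equation}\label{envY}
\overline h(Y_r(z))\le h^*+z,\qquad \underline h(Y_r(z))\ge h_*+z\qquad\text{for all }r\in[h_*,h^*].
\end{equation}
We call $t\ge\eps$ a \emph{record time} if $A(t')<A(t)$ for all $t'\in[t-\eps,t)$.

\begin{lemma}\label{L:max}
We have $A(t)\le A(t_0)+LR\,(t-t_0)$ for all $t\ge t_0$. At every record time we have $\bar\si(t)\ge h^*+A(t)-R\tau$.
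\end{lemma}
\begin{proof}
Fix $p$ and put $e:=\overline h(x)-\theta$. The function $\overline h$ is nondecreasing, and it is locally constant wherever it differs from $h$. Hence
\begin{equation}\label{ineq}
\tau\dot e\le L\,(\si-e)_+\qquad\text{a.e.}
\end{equation}
Let $\eta>0$ and $k(t):=h^*+A(t_0)+\eta+LR(t-t_0)$. As long as $h^*+A\le k$, we have $\si\le k+R\tau$ by \eqref{env}, and thus $\tau(\dot k-\dot e)\ge-L(k-e)$. This gives $k-e\ge\eta\exp(-L(t-t_0)/\tau)$ uniformly in $p$. So $h^*+A$ never reaches $k$, and $\eta\to0$ proves the first claim.

Now let $t$ be a record time and $k:=h^*+A(t)$. If $\bar\si(t)<k-R\tau$, then $\si\le k$ a.e.\ on some interval $[t',t]$ with $A(t')<A(t)$. By \eqref{ineq},
\[
k-e(t)\ge\big(A(t)-A(t')\big)\exp\big(-L(t-t')/\tau\big)>0
\]
uniformly in $p$. This contradicts the definition of $k$.
\end{proof}

The next lemma is the central step. It assumes nothing about the initial data beyond (A2).

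\begin{lemma}\label{L:rec}
There is a constant $C_1\ge1$ such that at every record time
\[
Y_{h^*}(A+\theta-C_1\eps)\le x\le Y_{h^*}(A+\theta),\qquad B\ge A-C_1\eps,\qquad A\le w_-+C\eps .
\]
\end{lemma}
\begin{proof}
It suffices to prove the very first inequality. The bound for $B$ then follows from \eqref{envY}, and the bound for $A$ follows by integration over $p$. Let $t$ be the record time, let $t'$ denote any time in $[t-\eps,t]$, and set
\[
k:=h^*+A(t),\qquad f:=k+\theta,\qquad u:=U(f),\qquad d:=f-h(x(t)).
\]
By \eqref{env} and Lemma \ref{L:max} we have
\begin{equation}\label{rec0}
x(t')\le u,\qquad h(u)=f,\qquad d\ge0,\qquad \int_0^1 d\dd p\le R\tau .
\end{equation}
We must control the set of particles that are late in changing their phase,
\[
P:=\{p:\ f(p)-\eps\ge h^*,\ x(t,p)<x_+\}.
\]

\step{Particles that are not late}
Let $p\notin P$ and suppose that $x(t,p)<U(f-\eps)$. The interval $Z$ between these two points lies in one phase, so $\eps\le f-h\le d$ on $Z$. By \eqref{delay} its length is at most $\eps d/\tau$. Together with \eqref{distr} and \eqref{rec0} this yields
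\begin{equation}\label{rec1}
\int_{[0,1]\setminus P}\big(u-x(t)\big)\dd p\le\int_0^1\big(U(f)-U(f-\eps)\big)\dd p+R\eps\le C\eps .
\end{equation}

\step{Rough bound}
On $P$ we have $d\ge f-h^*>0$. Distinguishing the cases $f-h^*\le\sqrt\tau$ and $d>\sqrt\tau$, we find $|P|\le C(\sqrt\tau+\nu)\le C\sqrt\eps$. The constraint and \eqref{rec1} now give
\[
\int_0^1|u-x(t')|\dd p=\int_0^1\big(u-x(t)\big)\dd p+\ell(t)-\ell(t')\le C\sqrt\eps .
\]
Since $k-\bar\si(t')=\int_0^1(h(u)-h(x(t')))\dd p$, we conclude that $\si\ge k-C\sqrt\eps$ on $[t-\eps,t]$.

\step{Late particles hardly move backwards}
Every $p\in P$ therefore satisfies $\tau\partial_tx\ge h^*-C\sqrt\eps-h(x)$ on $[t-\eps,t]$. For small $\eps$ the set
\[
\{z\le x_+:\ h(z)\ge h^*-C\sqrt\eps\}
\]
is a closed interval around $x_-$ that does not contain $x_+$. Its length $\omega$ tends to $0$ with $\eps$. By Lemma \ref{L:one}(a), no other point of $(-\infty,x_+]$ can be crossed downwards. As $x(t,p)<x_+$, it follows that $x(t',p)-x(t,p)\le\omega$ on $P$. Outside $P$ we use $x(t')\le u$ and \eqref{rec1}. This shows
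\[
\int_0^1\big(x(t')-x(t)\big)_+\dd p\le C\eps+\omega|P| .
\]
By the constraint, the integral of the negative part differs from this one by at most $R\eps$. Hence $\|x(t')-x(t)\|_{L^1}\le C\eps+2\omega|P|$.

\step{Conclusion}
The last estimate, \eqref{mult} and Lemma \ref{L:max} improve the rough bound to
\[
\si\ge k-\gamma\quad\text{on }[t-\eps,t],\qquad \gamma:=C(\eps+\omega|P|).
\]
Lemma \ref{L:one}(b) gives $x(t)\ge U(f-\gamma-\eps)$ for all $p$. In particular $h^*\le f<h^*+\gamma+\eps$ on $P$, so $|P|\le C(\eps+\omega|P|)$. For small $\eps$ we have $C\omega\le\frac12$. Thus $|P|\le C\eps$ and $\gamma\le C\eps$.
\end{proof}

\subsection{Error estimates for the interface and the bulk}

\begin{lemma}\label{L:int}
Under the assumptions of Theorem \ref{T:conv} we have $A\le w+C\eps$ and $B\ge w-C\eps$ for all times.
\end{lemma}
\begin{proof}
We construct times $t_j$ and levels $a_j$ with
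\begin{equation}\label{ind}
A(t_j)\le a_j+C_1\eps,\qquad B(t_j)\ge a_j-C_1\eps .
\end{equation}
By \eqref{ini} and \eqref{envY} we can start with $t_0=0$ and $a_0=w(0)$. Put $K:=C_1+LR+1$. Let $t_{j+1}$ be the first time after $t_j$ at which $A=a_j+K\eps$ or $B=a_j-K\eps$, and let $a_{j+1}$ be the level that has been reached. If there is no such time, we set $t_{j+1}=\infty$ and stop. Lemma \ref{L:max} and its mirror image give $t_{j+1}-t_j>\eps$. So $t_{j+1}$ is a record time of the original or the mirrored system, and Lemma \ref{L:rec} restores \eqref{ind}.

On $[t_j,t_{j+1}]$ we have $A\le a_j+K\eps$ and $B\ge a_j-K\eps$. By \eqref{envcons} and Lemma \ref{L:rec} there is hence a constant $C_2$ such that
\[
a_j\le w_++C_2\eps\ \text{ on }[t_j,t_{j+1}],\qquad
a_{j+1}\le w_-(t_{j+1})+C_2\eps\ \text{ if }a_{j+1}>a_j .
\]
Suppose that $w(t_j)\ge a_j-C_2\eps$, which is true for $j=0$. Since $w$ decreases only when $w=w_+$, the inequality $w\ge a_j-C_2\eps$ persists up to $t_{j+1}$. At that time it also holds with $a_{j+1}$ in place of $a_j$. This is trivial after a downward step, and it follows from $w\ge w_-$ after an upward step. By induction and symmetry, $|w-a_j|\le C\eps$ on $[t_j,t_{j+1}]$ for every $j$.
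\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conv}]
Fix $t_{\rm fin}>0$ and set
\[
\gamma:=\max_{[0,t_{\rm fin}]}|\bar\si-\si_0|,\qquad D:=h(x)-h(y)=h(x)-\si_0-\theta .
\]

\step{Bulk particles}
Let $G(t):=\{p:|w(t)+\theta(p)|\ge C_3\eps\}$ with $C_3$ large. Its complement has measure at most $C\eps$. By Lemma \ref{L:int}, \eqref{envcons} and the Lipschitz continuity of $w$, each $p\in G(t)$ stays in the phase of $y(t,p)$ during $[t-\eps,t]\cap[0,\infty)$. On this interval we have $|\si-\si_0(t)|\le\gamma+C\eps$. Lemma \ref{L:one}(c) and its mirror image, combined with \eqref{ini} if $t<\eps$, give
\begin{equation}\label{bulk}
|D(t,p)|\le\gamma+C\eps\qquad\text{for }p\in G(t),\ t\le t_{\rm fin}.
\end{equation}
Let $\Gamma:=X_-'+X_+'$, where both terms are extended by zero outside the relevant compact parts of their domains. Then $\Gamma\in L^1(\mathbb R)$ and
\begin{equation}\label{Gam}
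|x-y|\le\int_{|s-\si_0-\theta|\le|D|}\Gamma(s)\dd s\qquad\text{on }G(t).
\end{equation}

\step{Bound for the multiplier}
Write $\gamma=K\eps$ and suppose that $K$ is large, so that $|D|\le2\gamma$ on $G$. We consider a time at which the maximum $\gamma$ is attained. By symmetry we may assume $\int_0^1D\dd p=\bar\si-\si_0=\gamma$. Then
\[
\int_G(\gamma+C\eps-D)\dd p\le C\eps ,
\]
and the integrand is nonnegative by \eqref{bulk}. So $E:=\{p\in G:D<\gamma/2\}$ satisfies $|E|\le C/K$. On $G\setminus E$, which has measure at least $\frac12$, we have $x-y\ge\gamma/(2L)$. For any $n>0$, \eqref{Gam}, Fubini's theorem and \eqref{distr} show that
\[
\int_E|x-y|\dd p\le4\gamma\,n\,|E|+C\gamma\int_{\{\Gamma>n\}}\Gamma\dd s .
\]
We fix $n$ such that the last term is at most $\gamma/(16L)$. If $K$ exceeds a constant, the first term obeys the same bound. Using $\Lambda(r,w)=\ell$ and \eqref{distr} we arrive at
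\[
C\nu\ge\int_0^1(x-y)\dd p\ge\frac{\gamma}{4L}-\frac{\gamma}{8L}-C\eps .
\]
Hence $\gamma\le C\eps$ in all cases, with $C$ independent of $t_{\rm fin}$. The pointwise claim is now \eqref{bulk}, and the $L^1$ estimate follows by integrating \eqref{Gam} over $G(t)$.
\end{proof}

\subsection{Dissipation and general initial data}

The quadratic viscous dissipation turns into a rate-independent one. Its two coefficients are the areas $\Phi(h^*)$ and $-\Phi(h_*)$, where $\Phi(r):=\int_{X_-(r)}^{X_+(r)}(r-h(z))\dd z$.

\begin{corollary}
Under the assumptions of Theorem \ref{T:conv} we have
\[
\Big|\,\tau\int_0^t\!\!\int_0^1(\partial_tx)^2\dd p\dd t'-\int_0^t\Big(\Phi(h^*)\,(-\dot\xi)_++|\Phi(h_*)|\,(\dot\xi)_+\Big)\dd t'\,\Big|\le C(1+t)\,\eps .
\]
\end{corollary}
\begin{proof}
The energy $\mathcal E=\int_0^1(H(x)-\theta x)\dd p$ satisfies $\tau\int_0^1(\partial_tx)^2\dd p=\si\dot\ell-\dot{\mathcal E}$. The functions $F_\pm(s):=H(X_\pm(s))-sX_\pm(s)$ are $C^1$ with $F_\pm'=-X_\pm$ and $F_--F_+=\Phi$. The limit energy
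\[
\mathcal E_0:=\si_0\ell+\int_{-\infty}^{-w}F_-(\si_0+\vartheta)\rho(\vartheta)\dd\vartheta+\int_{-w}^{\infty}F_+(\si_0+\vartheta)\rho(\vartheta)\dd\vartheta
\]
therefore obeys $\si_0\dot\ell-\dot{\mathcal E}_0=-\Phi(r)\dot\xi$. By \eqref{limit} this is the second integrand in the claim. Finally, $|\mathcal E-\mathcal E_0|+|\si-\si_0|\le C\eps$ by Theorem \ref{T:conv} and the first estimate in \eqref{distr}, which extends to functions of bounded variation.
\end{proof}

One sufficiently large excursion of the load erases any initial state, including non-monotone states and states with mass in the spinodal region.

\begin{corollary}\label{C:data}
Assume only (A1)--(A3), and let $\ell(t_0)=\max_{[0,t_0]}\ell>\Lambda(h^*,A(0))$. If $\eps=\eps_\tau+\nu$ is small compared with the gap in this inequality, then the conclusions of Theorem \ref{T:conv} hold for all $t\ge t_0$. Here $(r,w)$ is the solution to \eqref{limit} with $r(t_0)=h^*$.
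\end{corollary}
\begin{proof}
We enlarge $\eps$ as before. By \eqref{envcons}, $A$ reaches the level $w_-(t_0)-C\nu$ for the first time at some $t'\le t_0$. This level exceeds $A(0)+LR\eps$, so $t'$ is a record time by Lemma \ref{L:max}. By Lemma \ref{L:rec} and \eqref{envcons}, the state $x(t')$ satisfies \eqref{ini} with $(r,w)=(h^*,w_-(t'))$ and $C\eps$ in place of $\eps$. We apply Theorem \ref{T:conv} from $t'$ on. The corresponding limit solution satisfies $w\le w_-(t_0)$ on $[t',t_0]$, hence $w(t_0)=w_-(t_0)$.
\end{proof}

\section{Next order dynamics of moving interfaces}\label{s:next}

\subsection{Scaling and corrector equation}

From now on $h$ is either trilinear or of fold type, and all data are independent of $\tau$. We study an interface that moves to the left, the other direction being its mirror image.
\begin{enumerate}
\item[(A4)] The function $\theta$ is increasing, $\nu=0$, and $x(0)=y(0)$. On an interval $I=[\ta,\tb]$ with $\ta>0$ we have $r=h^*$, $\ell\in C^1(I)$ and $\dot\ell>0$. The density $\rho$ is continuous and positive near $-w(I)$.
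\end{enumerate}
A switching particle jumps from $x_-$ to $x^\sharp:=X_+(h^*)$. On $I$ we define
\[
\chi:=\int_0^1\frac{\dd p}{h'(y)},\qquad \beta:=\frac{(x^\sharp-x_-)\,\rho(-w)}{\chi},\qquad
v:=\dot w=\dot\si_0=\frac{\dot\ell}{\chi\,(1+\beta)} .
\]
The compliance $\chi$ is finite and continuous, being the convolution of a locally integrable function with $\rho$. The formula for $v$ follows by differentiating $\Lambda(h^*,w)=\ell$. In the setting of \cite{HN22} we have $\chi=1$ and $\beta=2/\delta$.

The relevant scale $\la$ and a memory operator $\calN$ are given in the trilinear case by
\[
\la:=\frac{\ka}{1-\ka}\,\tau\ln(1/\tau),\qquad \calN[s](T):=\sup_{T'\le T-1}s(T').
\]
For fold type we set $b:=-\frac12h''(x_-)>0$ and
\[
\la:=\Big(\frac{\tau^2}{b}\Big)^{1/3},\qquad
\calN[s](T):=\sup\Big\{\int\big(s\,\psi^2-\psi'^2\big):\ \psi\in C_c^\infty(-\infty,T),\ \int\psi^2=1\Big\}.
\]
In the second case, $-\calN[s](T)$ is the Dirichlet ground state energy of the Schr\"odinger operator $-\partial^2-s$ on $(-\infty,T)$.

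\begin{theorem}\label{T:corr}
Assume (A1)--(A4), let $t_\tau\to t_*\in(\ta,\tb)$, and put
\[
g_\tau(T):=\la^{-1}(\bar\si-\si_0)(t_\tau+\la T).
\]
Every sequence $\tau\to0$ has a subsequence along which $g_\tau$ converges locally uniformly on $\mathbb R$. The limit $g$ is bounded and continuous, and it solves
\begin{equation}\label{corr}
g(T)=-\beta\,\big(\calN[s](T)-vT\big),\qquad s(T):=vT+g(T),
\end{equation}
where $\beta$ and $v$ are evaluated at $t_*$.
\end{theorem}

The proof occupies \S\ref{s:tri} and \S\ref{s:fold}. For the linear function $s(T)=vT$ we have $\calN[s](T)=vT-d_v$. Here $d_v=v$ in the trilinear case. For fold type the ground state is an Airy function and $d_v=\alpha v^{2/3}$, where $-\alpha=-2.338\ldots$ is the largest zero of $\mathrm{Ai}$.

\begin{corollary}\label{C:sharp}
Let $g_*:=\beta d_v/(1+\beta)$, evaluated at $t_*\in(\ta,\tb)$. Then
\[
\liminf_{\tau\to0}\ \la^{-1}\sup_I|\si-\si_0|\ge g_*>0 ,
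\]
so the first two rates in \eqref{rates} are optimal. If $\beta(t_*)<1$, then $\si(t_*)=\si_0(t_*)+g_*\la+o(\la)$.
\end{corollary}
\begin{proof}
Recall that $\si-\bar\si=O(\tau)=o(\la)$. The operator $\calN$ preserves order and commutes with the addition of constants. Every bounded solution to \eqref{corr} therefore satisfies $g\ge\beta(d_v-\sup g)$, which implies $\sup g\ge g_*$. Moreover, $\calN$ is non-expansive in the supremum norm, and the constant $g_*$ solves \eqref{corr}. Hence $\|g-g_*\|_\infty\le\beta\|g-g_*\|_\infty$, and $g\equiv g_*$ if $\beta<1$.
\end{proof}

In the following proofs we write $t=t_\tau+\la T$, and a prime on a rescaled function denotes $\partial_T$. We label the particles near the interface by $q$, where $\theta=-w(t_\tau)-\la q$, and denote their states by $x_\tau(T,q)$. With $\rho_*:=\rho(-w(t_*))$ we have $\dd p=\la(\rho_*+o(1))\dd q$. We further set
\[
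s_\tau(T):=\la^{-1}\big(\bar\si(t)-\si_0(t_\tau)\big).
\]
For $t\in I$ and bounded $(T,q)$ we then have
\begin{equation}\label{force}
s_\tau=vT+g_\tau+o(1),\quad\ \si+\theta-h^*=\la\big(s_\tau-q+o(1)\big),\quad\ w+\theta=\la\big(vT-q+o(1)\big).
\end{equation}
Theorem \ref{T:conv} provides a constant $C_*$ such that $|g_\tau|\le C_*$ everywhere and
\begin{equation}\label{outer}
|w+\theta|\ge C_*\la\quad\Longrightarrow\quad x,y\text{ lie in the same phase and }|h(x)-h(y)|\le C_*\la .
\end{equation}
Other constants may now depend on the data and on the bounded range of $(T,q)$ under consideration. On such a range, Lemma \ref{L:one}(b), Lemma \ref{L:int} and \eqref{env} give
\begin{equation}\label{range}
U(h^*-C\la)\le x_\tau(T,q)\le U(h^*+C\la).
\end{equation}

\subsection{Delay equation for the trilinear law}\label{s:tri}

For later use we also allow $t_*=\ta$, and we keep track of the interface width $\Delta(t):=|\{p:|x(t,p)|<\ka\}|$. We define
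\[
\Sigma(t):=\max_{[\ta,\,\max\{t,\ta\}]}\bar\si,\qquad
m_\tau(T):=\frac{\Sigma(t)-\si_0(t_\tau)}{\la},\qquad \Ta_\tau:=\frac{\ta-t_\tau}{\la}.
\]

\begin{lemma}\label{L:tri}
Let $h$ be trilinear and let $t_\tau\in I$ converge to $t_*<\tb$. Suppose that $t_*>\ta$ or $x(\ta)=y(\ta)$. Along a subsequence, $m_\tau$ converges locally uniformly to a continuous function $m$. Locally uniformly for $T\ge \Ta_\tau$ we have
\[
s_\tau(T)=(1+\beta)vT-\beta\,m(T-1)+o(1),\qquad
\la^{-1}\Delta(t)=\rho_*\big(m(T)-m(T-1)\big)+o(1).
\]
\end{lemma}
\begin{proof}
We may assume that $\Ta_\tau\to \Ta\in[-\infty,0]$. If $\Ta$ is finite, then $x(\ta)=y(\ta)$ and $s_\tau(\Ta_\tau)\to v\Ta$.

\step{One-sided Lipschitz bound}
Since $x$ and $y$ have the same mean, \eqref{tri} gives $\bar\si-\si_0=-\int_0^1(S(x)-S(y))\dd p$. For $T$ in a bounded set and $Q$ large, only the labels $|q|\le Q$ contribute, by \eqref{outer}. Using $\beta=2\rho_*$ and \eqref{force} we obtain
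\begin{equation}\label{sn}
s_\tau(T)=(1+\beta)vT-\beta n_\tau(T)+o(1),\qquad n_\tau(T):=\frac12\int_{-Q}^QS(x_\tau(T,q))\dd q .
\end{equation}
These particles feel a force of at least $h^*-C\la$. By Lemma \ref{L:one}(a) they cannot pass downwards through any point of $(-\ka+C\la,\ka]$. So $n_\tau$ drops by at most $C\la$ between any two times, and
\begin{equation}\label{osl}
s_\tau(T_2)-s_\tau(T_1)\le(1+\beta)v\,(T_2-T_1)+o(1)\qquad\text{for }\Ta_\tau\le T_1\le T_2 .
\end{equation}
Because $\dot\si_0\ge c$ on $I$ and $|g_\tau|\le C_*$, the maximum that defines $m_\tau(T)$ is attained at a bounded rescaled time. The functions $m_\tau$ are thus locally bounded. They are nondecreasing and inherit \eqref{osl}, so a subsequence converges locally uniformly to a Lipschitz function $m$.

We now fix $T$ and $q$ and put $z:=x_\tau(\cdot,q)+\ka$. As long as $z\le2\ka$, the choice of $\la$ and \eqref{force} give
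\begin{equation}\label{zeq}
z'=\ln(1/\tau)\,\Big(|z|+\frac{\ka\la}{1-\ka}\big(s_\tau-q+o(1)\big)\Big).
\end{equation}

\step{Case $q>m(T)$}
Choose $\eta\in(0,1)$ with $q>m(T+\eta)$. The particle lies in the negative phase at time $\Ta_\tau$ if $\Ta$ is finite. Otherwise it does so at a fixed early time, by \eqref{outer}. By \eqref{zeq} it remains there up to time $\max\{T+\eta,\Ta_\tau\}$. Afterwards $z'\le\ln(1/\tau)(z+C\la)$ whenever $z\geq0$. Up to time $T+1$ we therefore have $z\le C\la\tau^{\eta-1}$, which tends to $0$.

\step{Case $q<m(T)$}
We claim that $z>0$ from time $T$ on and $z\ge2\ka$ from time $T+1$ on, within any bounded range of times after $\Ta_\tau$. If $q<v\Ta$, the particle is in the positive phase at time $\Ta_\tau$ and stays there. We ignore the single label $q=v\Ta$ and assume $q>v\Ta$.

There are $\eta>0$ and bounded times $T'_\tau\le T$ with $s_\tau(T'_\tau)\ge q+2\eta$. By \eqref{osl}, the interval $[T'_\tau-c\eta,T'_\tau]$ lies to the right of $\Ta_\tau$, and $s_\tau\ge q+\eta$ on it. On this interval $z'\ge c\eta\la\ln(1/\tau)$ as long as $z\le2\ka$, and initially $z\ge-C\la$ by \eqref{range}. Hence $z(T'_\tau)/\la\to\infty$. Afterwards $z'\ge\ln(1/\tau)(z-C\la)$, so
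\[
z(T'_\tau+T'')-C\la\ge\la\,\tau^{-T''}\qquad\text{for }T''\geq0
\]
until $z$ reaches $2\ka$. Since $\la/\tau\to\infty$, this happens for some $T''<1$. The particle cannot return, and the claim follows.

\step{Conclusion}
Let $T_\tau\to T$ with $T_\tau\ge \Ta_\tau$. The two cases and the continuity of $m$ show the following for a.e.\ $q$. First, $S(x_\tau(T_\tau,q))\to\operatorname{sgn}(m(T-1)-q)$. Second, for small $\tau$ the particle lies in the spinodal region exactly if $m(T-1)<q<m(T)$. Dominated convergence and \eqref{sn} give both formulas.
\end{proof}

If $t_*>\ta$, then $s_\tau$ converges locally uniformly on $\mathbb R$ to a continuous function $s$. Since the maxima are attained at bounded times, $m(T)=\sup_{T'\le T}s(T')$. This proves Theorem \ref{T:corr} for the trilinear law.

\subsection{Ground state equation for smooth potentials}\label{s:fold}

\begin{proof}[Proof of Theorem \ref{T:corr} for fold type]
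Along a subsequence, $g_\tau$ converges weakly-$*$ on bounded intervals to some $g$ with $|g|\le C_*$. We put $s:=vT+g$ and $n:=\calN[s]$. The function $n$ is finite and nondecreasing.

\step{Riccati equation}
Fix $q$ and let $u_\tau:=\sqrt{b/\la}\,(x_\tau(\cdot,q)-x_-)$. As long as $u_\tau$ is bounded, Taylor's formula, \eqref{force} and $\tau^2=b\la^3$ give
\[
u_\tau'=u_\tau^2+s_\tau-q+o(1).
\]
Choose $T_0$ with $q-vT_0>C_*$. For $T\le T_0$, \eqref{outer} yields $u_\tau\le0$ and $|u_\tau^2-(q-vT)|\le C_*+o(1)$. Along a further subsequence, $u_\tau$ therefore converges locally uniformly on $(-\infty,T_0]$ to a solution of
\[
u'=u^2+s-q,\qquad u(T)=-\sqrt{q-vT+O(1)}\quad\text{as }T\to-\infty .
\]
The primitives of $s_\tau$ converge locally uniformly. By Gronwall's lemma, the convergence of $u_\tau$ thus extends to the maximal existence interval $(-\infty,T_q)$ of $u$. Since $s(T)\to\infty$ for $T\to\infty$, the time $T_q$ is finite, and $u(T)\to+\infty$ as $T\uparrow T_q$.

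\step{Blow-up time}
We show that $n(T_q)=q$. For $\psi\in C_c^\infty(-\infty,T_q)$, integration by parts gives
\[
\int\big(\psi'^2-(s-q)\psi^2\big)=\int(\psi'+u\psi)^2\ge0 ,
\]
so $n(T_q)\le q$. The function $\phi(T):=\exp(-\int_{T_0}^Tu)$ solves the linear equation $\phi''=(q-s)\phi$ and hence extends to $T_q$ as a $C^1$ function. It vanishes there because $u=-\phi'/\phi$ blows up. Both $\phi$ and $\phi'$ decay faster than exponentially at $-\infty$. Thus $\int(s\phi^2-\phi'^2)=q\int\phi^2$, with integrals over $(-\infty,T_q)$. Approximating $\phi$ by test functions gives $n(T_q)\ge q$. In particular, the monotone function $n$ attains every real value and is continuous.

\step{Switching law}
We claim that for all $T_\tau\to T$
\begin{equation}\label{switch}
x_\tau(T_\tau,q)\to x_-\quad\text{if }q>n(T),\qquad x_\tau(T_\tau,q)\to x^\sharp\quad\text{if }q<n(T).
\end{equation}
If $q>n(T)$, then $T<T_q$ and $u_\tau(T_\tau)$ stays bounded. If $q<n(T)$, then $T>T_q$. For $\eta>0$ we have $h^*-h(x)\ge c_\eta b(x-x_-)^2$ on $[x_-,x^\sharp-\eta]$, and hence $u_\tau'\ge c_\eta u_\tau^2-C$ while $x_\tau$ lies in this interval. We start from a time before $T_q$ at which $u$ is sufficiently large. Then $x_\tau$ reaches $x^\sharp-\eta$ before $(T+T_q)/2$, and it stays above this value by Lemma \ref{L:one}(a). The matching upper bound is \eqref{range}. The limits in \eqref{switch} do not depend on the further subsequence, so \eqref{switch} holds for all $q$ along the subsequence that defines $g$.

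\step{Response of the bulk}
To obtain uniform convergence we use half-relaxed limits, as in \cite{BP87}. Fix $T$ and let
\[
\bar g:=\lim_{\eta\to0}\,\limsup_{\tau\to0}\,\sup_{|T'-T|<\eta}g_\tau(T').
\]
Choose a subsequence and times $T_\tau\to T$ with $g_\tau(T_\tau)\to\bar g$. All integrals below are taken at these times. Let $Q>v|T|+|n(T)|+C_*$. By \eqref{force} and \eqref{switch}, the particles with $|q|\le Q$ contribute
\begin{equation}\label{window}
\la\,(x^\sharp-x_-)\,\rho_*\big(n(T)-vT\big)+o(\la)\quad\text{to }\int_0^1(x-y)\dd p=0 .
\end{equation}
They contribute only $o(\la)$ to $\int_0^1(h(x)-h(y))\dd p=\la g_\tau$, since $h(x_-)=h(x^\sharp)$. On the set $G_\tau$ of all other particles, $D_\tau:=(h(x)-h(y))/\la$ is bounded by $C_*$, and $\int_{G_\tau}D_\tau\dd p\to\bar g$.

For each fixed $p$ with $\theta(p)\ne-w(t_*)$, we have $h'(x)\ge c(p)>0$ on bounded rescaled time intervals, and
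\[
D_\tau'=\frac\la\tau\,h'(x)\,(g_\tau-D_\tau)+O(1).
\]
Since $\la/\tau\to\infty$, this implies $\limsup D_\tau(T_\tau,p)\le\bar g$. Together with the convergence of the integrals and $|G_\tau|\to1$, we get $D_\tau(T_\tau,\cdot)\to\bar g$ in measure. Hence $(x-y)/\la\to\bar g/h'(y(t_*))$ in measure.

The quotient $(x-y)/\la$ is bounded where $|w+\theta|\ge\eta$. By \eqref{Gam}, the rest of $G_\tau$ contributes at most $C\int_{h^*-2\eta}^{h^*+2\eta}\Gamma$ to its $L^1$ norm, and this tends to $0$ with $\eta$. Therefore $\la^{-1}\int_{G_\tau}(x-y)\dd p\to\chi\bar g$. Comparison with \eqref{window} gives
\[
\bar g=-\beta\,\big(n(T)-vT\big).
\]
The same argument gives the same value for the lower half-relaxed limit. So $g_\tau$ converges locally uniformly to this continuous function, which must coincide with $g$.
\end{proof}

\subsection{Breathing interfaces}

For the trilinear law and $\beta>1$ we can determine which solution of the delay equation the particle system follows. The description stays valid for a number of cycles of order $1/\la$, because the spinodal region empties to leading order in every cycle.

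\begin{theorem}\label{T:saw}
Assume (A1)--(A4) with $h$ trilinear. Suppose that $w$ is constant on $[0,\ta]$ and that $\beta>1$ on $I$, and let $t_{\rm fin}\in(\ta,\tb)$. For small $\tau$ there are times $\ta=t_0<t_1<\dots<t_J$ with $t_{J-1}\le t_{\rm fin}<t_J$ such that
\[
t_{j+1}-t_j=\big(1+\beta+o(1)\big)\,\la .
\]
For $t=t_j+\la T\in[t_j,t_{j+1}]$ we have
\begin{align*}
\si(t)-\si_0(t)&=\la\,\dot\ell\,\beta\,\Big(\frac{T}{1+\beta}-\min\{(T-1)_+,1\}\Big)+o(\la),\\
\Delta(t)&=\tfrac12\,\la\,\dot\ell\,\beta\,\big(1-|T-1|\big)_++o(\la).
\end{align*}
Here $\beta$ and $\dot\ell$ are evaluated at $t_j$, and the error terms are uniform in $j$ and $t$.
\end{theorem}
\begin{proof}
On $[0,\ta]$ we have $\partial_ty=\dot\ell$, so $y$ solves \eqref{model} with $\si=\si_0+\tau\dot\ell$. Hence $x(\ta)=y(\ta)$ and Lemma \ref{L:tri} applies. We call $t\in I$ a \emph{release time} if
\[
\bar\si(t)=\Sigma(t)=\Sigma(t-\la).
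\]
By the definition of $\Sigma$, the time $\ta$ is a release time.

\step{One cycle}
Let $t_\tau\le t_{\rm fin}$ be any sequence of release times, and pass to a subsequence as in Lemma \ref{L:tri}. Put $V:=(1+\beta)v=\dot\ell(t_*)$. The limits satisfy $m=s(0)$ on $[-1,0]$ and
\[
s(T)=VT-\beta\,m(T-1),\qquad m(T)=\max_{[0,T]}s\qquad\text{for }T\ge0 .
\]
Setting $T=0$ gives $s(0)=0$. These equations determine $s$ successively on intervals of length one. Using $\beta>1$ we find
\[
s(T)=V\cdot\begin{cases}T&\text{for }0\le T\le1,\\ T-\beta(T-1)&\text{for }1\le T\le2,\\ T-\beta&\text{for }2\le T\le2+\beta,\end{cases}
\]
and $m(T)=V\min\{T,1\}$ for $0\le T\le1+\beta$. By \eqref{force}, Lemma \ref{L:tri} and $\rho_*=\beta/2$, this gives the two asserted profiles.

\step{The next release time}
We have $s<m=V$ on $(1,1+\beta)$ and $s>V$ on $(1+\beta,2+\beta]$. The point $(1+\beta)/2$ lies in the first of these intervals. Let $t'_\tau$ be the first time after $t_\tau+\frac12(1+\beta(t_\tau))\la$ at which $\bar\si=\Sigma$. Uniform convergence shows that $t'_\tau$ exists and that $t'_\tau=t_\tau+(1+\beta+o(1))\la$. The function $\Sigma$ is constant on the preceding interval of length $(\frac12(1+\beta)+o(1))\la$, and this length exceeds $\la$. So $t'_\tau$ is again a release time.

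\step{Iteration}
These conclusions hold along a subsequence of every sequence of release times. By contradiction, they hold for small $\tau$ uniformly over all release times in $[\ta,t_{\rm fin}]$. We start from $t_0=\ta$ and apply the map $t_\tau\mapsto t'_\tau$ repeatedly.
\end{proof}

\paragraph{Remarks}
\begin{enumerate}
\item A cycle has three stages. Particles enter the spinodal region during a time $\la$. They leave it during the next time $\la$, which lowers the mean-field. The interface is then pinned for a time $(\beta-1)\la$ while the mean-field recovers. Each cycle adds at least $c\la$ to the total variation of $\si-\si_0$, so this variation does not vanish as $\tau\to0$.
\item For increasing $s$, the trilinear version of \eqref{corr} is the linear equation $g(T)=\beta v-\beta g(T-1)$. Its characteristic equation $\exp(\mu)=-\beta$ is, for $\beta=2/\delta$, the asymptotic eigenvalue equation of \cite{HN22}. Its slowest oscillation has period $2\la$. The longer period $(1+\beta)\la$ is a nonlinear effect of the pinning stage.
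\item Two questions are not settled here. For fold type and $\beta\ge1$ we have the optimal rate and equation \eqref{corr}, but we have not classified its bounded solutions, and we do not claim that oscillations set in at $\beta=1$. For initial data that violate \eqref{ini}, Corollary \ref{C:data} does not describe the evolution before the first large excursion.
\end{enumerate}

\subsection*{List of symbols}
{\small
\begin{tabular}{lll}
$x,\ \si,\ \bar\si,\ \ell$ & state, multiplier, its continuous part, loading & \eqref{model}, \eqref{mult}\\
$\theta,\ \rho,\ \nu$ & inhomogeneities, reference density, their distance & \S1.1\\
$x_\pm,\ h_*,\ h^*,\ X_\pm$ & spinodal points, critical values, stable branches & \S1.1, \S1.2\\
$r,\ w,\ \si_0,\ y,\ \xi$ & variables of the limit model & \eqref{limit}\\
$\eps_\tau$ & convergence rate & \eqref{rates}\\
$U,\ A,\ B$ & loading branch, levels of the two envelopes & Lemma \ref{L:one}, \S\ref{s:env}\\
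$\la,\ \beta,\ v,\ \calN$ & scale and ingredients of the corrector equation & \S3.1\\
$\Sigma,\ \Delta$ & running maximum of $\bar\si$, interface width & \S\ref{s:tri}
\end{tabular}}

\end{document}
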